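\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of the $k/2$ Bound for\\ Monotone Submodular Cost Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Monotone submodular cost allocation asks for a cheapest way to divide a finite set among $k$ agents whose costs are monotone submodular functions.
Mizutani proved that its natural LP-relaxation has integrality gap at most $k/2$, and gave a $k/2$-approximation algorithm.
We give a short proof of both results, including their extension to arbitrary integer demands.
The proof rounds a fractional solution at $k$ thresholds, of which $k-1$ are equally spaced and the last makes the sum equal to one.
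One formula serves for every $k$, and it lies on only $k-1$ line segments.
Hence the deterministic algorithm just takes the best of $O(kn)$ roundings, where $n$ is the number of elements.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a set $N$ of $n$ elements and an integer $k\ge 2$, and write $[k]:=\{1,\ldots,k\}$.
Each agent $i\in[k]$ has a cost function $f_i:2^N\to\mathbb{R}_{\ge 0}$ with $f_i(\emptyset)=0$, accessed through an evaluation oracle.
We assume that $f_i$ is \emph{monotone} and \emph{submodular}:
\[
f_i(S\cap T)\le f_i(S)\quad\text{and}\quad f_i(S\cup T)+f_i(S\cap T)\le f_i(S)+f_i(T)\qquad(S,T\subseteq N).
\]
The problem \textsc{Monotone-MSCA} asks for a partition $S_1,\ldots,S_k$ of $N$, with empty parts allowed, of least cost $\sum_{i}f_i(S_i)$.
It is the monotone case of the minimum submodular cost allocation problem of Chekuri and Ene~\cite{CE}.

\paragraph*{LP-relaxation.}
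Write $\chi_S$ for the characteristic vector of $S$ and $\mathbf{1}$ for $\chi_N$.
With a variable $y_i(S)\ge 0$ for each $i\in[k]$ and $S\subseteq N$, the relaxation reads
\[
(\mathrm{LP})\qquad
\text{minimize}\quad \mathrm{cost}(y):=\sum_{i,S}y_i(S)f_i(S)
\qquad\text{subject to}\quad \sum_{i,S}y_i(S)\chi_S=\mathbf{1}.
\]
Every partition gives an integer feasible solution of the same cost.

\paragraph*{Our results and techniques.}
We give a simpler proof of the following two theorems.

\begin{theorem}[Mizutani~\cite{Miz}]
\label{thm:gap}
Some partition of $N$ costs at most $k/2$ times the optimal value of $(\mathrm{LP})$.
Thus $(\mathrm{LP})$ has integrality gap at most $k/2$.
\end{theorem}

\begin{theorem}[Mizutani~\cite{Miz}]
\label{thm:alg}
Such a partition can be found deterministically in polynomial time.
Thus \textsc{Monotone-MSCA} can be approximated within a factor of $k/2$.
\end{theorem}

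The argument for Theorem~\ref{thm:gap} fits in a paragraph.
Draw $r\in\{0,\ldots,k-2\}$ and $u\in(0,1)$ uniformly and independently, and put
\begin{equation}
\label{eq:theta}
\theta_i:=\frac{2}{k}\cdot\frac{\bigl((r+i)\bmod (k-1)\bigr)+u}{k-1}\quad(i\in[k-1]),
\qquad
\theta_k:=\frac{2}{k}\,(1-u).
\end{equation}
These thresholds sum to one, and each is uniform on $(0,2/k)$.
Let $x_i(e)$ be the fraction of $e$ that an optimal solution gives to agent $i$.
The numbers $x_i(e)$ also sum to one over $i$, so we can assign each $e$ to an agent with $x_i(e)\ge\theta_i$.
By monotonicity, the expected cost of agent $i$ is at most $\frac k2\int_0^1 f_i(\{e\mid x_i(e)\ge s\})\,ds$.
By submodularity, the integral is at most what the LP pays for agent $i$.

The proof in~\cite{Miz} clears the denominators of an optimal solution and expands it into long lists of repeated sets.
It then selects sets from these lists by means of a matrix of Lov\'asz~\cite{Lov75}.
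This matrix is assembled from pairs of rows and, when $k$ is odd, one specially constructed triple.
The algorithm searches through $O(n^3)$ combinations for each pair or triple.
Formula~\eqref{eq:theta} replaces the lists, the matrix, the parity cases and the grouping of the agents.
It also makes derandomization immediate: for each $r$, the cost is a step function of the single variable $u$, and we try every step.

\paragraph*{Related work.}
Svitkina and Tardos~\cite{ST} gave a $(1+\ln n)$-approximation for \textsc{Monotone-MSCA}.
Chekuri and Ene~\cite{CE} introduced the relaxation and rounded it through level sets, as we do.
Santiago and Shepherd~\cite{SS} bounded its gap by $k$.

The idea of using uniform thresholds with a fixed sum comes from vertex cover in $k$-partite hypergraphs.
It is due to Lov\'asz~\cite{Lov75} in discrete form, and was developed in randomized form by Aharoni, Holzman and Krivelevich~\cite{AHK}; see also the notes of Chakrabarty~\cite{Cha}.
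Daboul, Held and Vygen~\cite{DHV} simplified and derandomized that rounding.
They group the thresholds into pairs and a triple, generate the triple from random ternary digits, and permute the thresholds at random.
Their deterministic version solves a matching problem and then enumerates within each group.
Mizutani~\cite{Miz} carried Lov\'asz's idea over to submodular costs.
We keep this idea, as well as his device of repeating each threshold at integer shifts to handle general demands.

Uniform random variables with a constant sum are also studied in simulation; see the survey in~\cite{CCFR}.
Gaffke and R\"uschendorf~\cite{GR} built them from pairs and a triple, and for $k=3$ formula~\eqref{eq:theta} is their triple, rescaled.
Arvidsen and Johnsson~\cite{AJ} gave a construction without parity cases, but it has $2^{k-2}$ linear pieces.
Our first $k-1$ thresholds form a rotation sample in the sense of~\cite{HM,FH}, and the last is an antithetic variate~\cite{HM}.
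We claim no priority for this distribution.
Our contribution is the proof and the algorithm that it gives.

\paragraph*{Organization.}
Section~\ref{sec:approx} contains the complete proof, for general demands.
Section~\ref{sec:app} is not needed for it, and briefly recovers the applications and lower bounds of~\cite{Miz}.

\section{Approximation algorithm}
\label{sec:approx}

For a demand vector $w\in\mathbb{Z}^N_{\ge 0}$, let $(\mathrm{LP}_w)$ be the program $(\mathrm{LP})$ with right-hand side $w$ in place of $\mathbf{1}$.
We prove the two theorems in the general form of~\cite[Theorems 2.1 and 2.2]{Miz}.

\begin{theorem}
\label{thm:gapw}
For every feasible solution $y$ to $(\mathrm{LP}_w)$, there is an integer feasible solution of cost at most $\frac k2\,\mathrm{cost}(y)$.
\end{theorem}

\begin{theorem}
\label{thm:algw}
A deterministic polynomial-time algorithm finds an integer feasible solution to $(\mathrm{LP}_w)$ of cost at most $k/2$ times the optimal value.
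\end{theorem}

For algorithmic statements, the function values are rational, and the running time is polynomial in $n$, $k$, and the encoding lengths of $w$ and of these values.
Solutions are listed by their nonzero entries.

For $x\in\mathbb{R}^N_{\ge 0}$, abbreviate $\{e\in N\mid x(e)\ge s\}$ to $\{x\ge s\}$.
The \emph{Lov\'asz extension} of a set function $f$ with $f(\emptyset)=0$ is
\[
\hat f(x):=\int_0^\infty f(\{x\ge s\})\,ds .
\]
It satisfies $\hat f(\chi_S)=f(S)$, and it is monotone in $x$ if $f$ is monotone.
The first lemma is the classical fact behind uncrossing~\cite{Edm,Lov83}; we include its proof for completeness.

\begin{lemma}
\label{lem:ext}
Let $f$ be submodular with $f(\emptyset)=0$, and let $x\in\mathbb{R}^N_{\ge 0}$.
Then $\hat f(x)$ is the minimum of $\sum_S y(S)f(S)$ over all $y\ge 0$ with $\sum_S y(S)\chi_S=x$.
A minimizer is obtained by sorting $x$, and it is integer if $x$ is.
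\end{lemma}

\begin{proof}
Order $N$ so that $x(e_1)\ge\cdots\ge x(e_n)$, and put $x(e_{n+1}):=0$ and $N_j:=\{e_1,\ldots,e_j\}$.
The weights $y(N_j):=x(e_j)-x(e_{j+1})$ for $j\in[n]$ represent $x$ at cost $\hat f(x)$.

Let $p(e_j):=f(N_j)-f(N_{j-1})$.
For $e_j\in S$, submodularity gives $p(e_j)\le f(S\cap N_j)-f(S\cap N_{j-1})$.
Summing, we get $p^\top\chi_S\le f(S)$, with equality when $S=N_j$.
So every representation of $x$ costs at least $p^\top x$, and the one above costs exactly $p^\top x$.
\end{proof}

\begin{lemma}
\label{lem:theta}
The thresholds \eqref{eq:theta} always sum to one, and each is uniformly distributed on $(0,2/k)$.
\end{lemma}

\begin{proof}
For fixed $r$, the residue $(r+i)\bmod(k-1)$ runs through $0,\ldots,k-2$ as $i$ runs through $[k-1]$.
These residues have average $(k-2)/2$, so
\[
\sum_{i=1}^k\theta_i=\frac2k\left(\frac{k-2}{2}+u+(1-u)\right)=1 .
\]
For fixed $i<k$, the residue is uniform on $\{0,\ldots,k-2\}$ and independent of $u$, so its sum with $u$ is uniform on $(0,k-1)$.
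Finally, $1-u$ is uniform on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gapw}]
Put $x_i:=\sum_S y_i(S)\chi_S$, so that $\sum_i x_i=w$.
For $\theta\in(0,1)$, define $z_i^\theta\in\mathbb{Z}^N_{\ge0}$ by
\[
z_i^\theta(e):=\lfloor x_i(e)+1-\theta\rfloor .
\]
That is, an entry is rounded up if its fractional part is at least $\theta$, and down otherwise.
Since $z_i^\theta(e)>x_i(e)-\theta$, Lemma~\ref{lem:theta} gives $\sum_i z_i^{\theta_i}(e)>w(e)-1$.
Both sides are integers, so
\begin{equation}
\label{eq:cover}
\sum_{i=1}^k z_i^{\theta_i}\ge w\qquad\text{for every $r$ and $u$.}
\end{equation}
For every integer $q\ge 0$ we have $\{z_i^\theta\ge q+1\}=\{x_i\ge q+\theta\}$.
Therefore
\[
\int_0^1\hat f_i(z_i^\theta)\,d\theta=\sum_{q\ge 0}\int_0^1 f_i(\{x_i\ge q+\theta\})\,d\theta=\hat f_i(x_i).
\]
Using Lemma~\ref{lem:theta}, then $2/k\le 1$ and $f_i\ge 0$, and then Lemma~\ref{lem:ext}, we obtain
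\begin{equation}
\label{eq:cost}
\mathbb{E}\left[\sum_{i=1}^k\hat f_i(z_i^{\theta_i})\right]
=\frac k2\sum_{i=1}^k\int_0^{2/k}\hat f_i(z_i^\theta)\,d\theta
\le\frac k2\sum_{i=1}^k\hat f_i(x_i)
\le\frac k2\,\mathrm{cost}(y).
\end{equation}
Fix $(r,u)$ for which $\sum_i\hat f_i(z_i^{\theta_i})$ is at most its expectation.
Remove the surplus in \eqref{eq:cover} by setting $z_i:=\min\{z_i^{\theta_i},\,w-\sum_{j<i}z_j\}$, entrywise, for $i=1,\ldots,k$ in turn.
Then the $z_i$ are nonnegative integer vectors with sum $w$, and $\sum_i\hat f_i(z_i)\le\frac k2\,\mathrm{cost}(y)$ by monotonicity.
Lemma~\ref{lem:ext} turns them into an integer feasible solution of cost $\sum_i\hat f_i(z_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algw}]
We first solve $(\mathrm{LP}_w)$ in the standard way.
It is feasible and bounded, and it is the dual of
\[
\max\{w^\top p\mid p^\top\chi_S\le f_i(S)\text{ for all }i\in[k],\ S\subseteq N\}.
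\]
We use two results from~\cite{GLS}.
First, a submodular function given by an oracle can be minimized in polynomial time (Section 10.2), so the constraints above can be separated.
Second, if a feasible and bounded linear program has constraints of polynomial encoding length that can be separated in polynomial time, then a basic optimal solution to its dual can be found in polynomial time (Lemma 6.5.15).
This gives an optimal $y$, and hence $x_1,\ldots,x_k$.

It remains to find a good pair $(r,u)$.
Call $(r,u)$ \emph{critical} if some $\theta_i$ equals the fractional part of an entry of $x_i$.
The map $(r,u)\mapsto\theta_i$ is injective for $i<k$ and $(k-1)$-to-one for $i=k$.
So there are at most $2(k-1)n$ critical pairs, each found by solving a linear equation in $u$.
They cut the $k-1$ segments $\{r\}\times(0,1)$ into at most $(k-1)(2n+1)$ open intervals, and on each interval all the vectors $z_i^{\theta_i}$ are constant.
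The expectation in \eqref{eq:cost} is thus a weighted average of the values of $\sum_i\hat f_i(z_i^{\theta_i})$ at the midpoints of these intervals.
Evaluate them all by Lemma~\ref{lem:ext}, keep the best midpoint, and finish as in the preceding proof.
\end{proof}

When $w=\mathbf{1}$, the vectors $z_1,\ldots,z_k$ are the characteristic vectors of a partition of cost $\sum_i\hat f_i(z_i)$.
This proves Theorems~\ref{thm:gap} and~\ref{thm:alg}.

\section{Applications and hardness}
\label{sec:app}

All conclusions in this section are from~\cite{Miz}.
We record how they follow in the present notation.

\subsection{The dual of weighted $k$-polymatroid intersection}

This program is $(\mathrm{LP}_w)$ with the constraint relaxed to $\sum_{i,S}y_i(S)\chi_S\ge w$, where $w\in\mathbb{Z}^N$.
Negative entries of $w$ may be replaced by zero.
The proof of Theorem~\ref{thm:gapw} uses only $\sum_i x_i\ge w$, and in the proof of Theorem~\ref{thm:algw} we only have to add the constraints $p\ge 0$.
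So both theorems hold for this program as well.

\subsection{Lower bounds}

The factor $k/2$ in Theorem~\ref{thm:gap} is best possible, by a variant of the example in~\cite{AHK}.
For an integer $T\ge k$, let $N:=\{a\in\mathbb{Z}^k_{\ge0}\mid\sum_i a_i=T\}$.
Define monotone submodular functions by $f_i(S):=\max_{a\in S}a_i$ and $f_i(\emptyset):=0$.
The vectors $x_i(a):=\max\{0,\,2/k-a_i/T\}$ satisfy $\sum_i x_i\ge\mathbf{1}$ and
\[
\hat f_i(x_i)\le\int_0^{2/k}T\left(\frac2k-s\right)ds=\frac{2T}{k^2}.
\]
After removing the surplus, Lemma~\ref{lem:ext} shows that $(\mathrm{LP})$ has value at most $2T/k$.
On the other hand, every partition costs more than $T-k$.
Otherwise some $a\in N$ would have $a_i>f_i(S_i)$ for all $i$, and would lie in no part.
By Lemma~\ref{lem:ext}, the same lower bound holds for every integer solution, so the gap tends to $k/2$ as $T\to\infty$.

For hardness, take a hypergraph with vertex classes $V_1,\ldots,V_k$ in which every edge has exactly one vertex in each class.
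As in~\cite{Miz}, let $N$ be its edge set, and let $f_i(S)$ count the vertices of $V_i$ that lie in an edge of $S$.
The vertices counted by a partition form a vertex cover.
Conversely, a vertex cover $X$ gives a partition of cost at most $|X|$: assign each edge to a class in which it meets $X$.
Under the Unique Games Conjecture, for fixed $k\ge 3$ and $\epsilon>0$, minimum vertex cover in these hypergraphs is NP-hard to approximate within $k/2-\epsilon$~\cite{GSS}.
Hence so is \textsc{Monotone-MSCA}.

\subsection{Weighted $b$-vertex covers}

Now let every edge $e$ be nonempty, meet each class $V_i$ at most once, and have a demand $b(e)\in\mathbb{Z}_{\ge 0}$.
Let $x\ge 0$ satisfy $\sum_{v\in e}x(v)\ge b(e)$ for all $e$, and put $z(v):=\lfloor x(v)+1-\theta_i\rfloor$ for $v\in V_i$.
Then $\sum_{v\in e}z(v)>b(e)-1$, so $z$ meets all demands.
Also $\mathbb{E}[z(v)]\le\frac k2\,x(v)$ for every $v$.
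Trying one point in each interval, as in the proof of Theorem~\ref{thm:algw}, gives a deterministic $k/2$-approximation for any nonnegative vertex weights.

\end{document}
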